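\documentclass[12pt]{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{lem}{Lemma}[section]

\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}
\def\lref#1{Lemma~\ref{#1}}
\def\tref#1{Theorem~\ref{#1}}
\def\Z{\mathbb{Z}}
\def\F{\mathbb{F}}
\DeclareMathOperator{\Spec}{Spec}

\title{Maximal partial Latin hypercubes\\ of almost every size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A partial Latin hypercube is \emph{maximal} if none of its empty cells can
be filled. In dimension $d$ and order $n$, its number of filled cells then
lies between $n^d/d$ and $n^d$. Britz, Cavenagh and S{\o}rensen (2015)
studied which sizes occur for cubes, and found all those above roughly
$n^3/2$.

We show that in each fixed dimension every size occurs, with the possible
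exception of $O(n)$ values just above the minimum and $O(1)$ values just
below $n^d$. Both windows have the best possible order. In particular, if $d$
is a prime power dividing $n$, then in an interval of linear length starting
at $n^d/d$ the sizes that occur are exactly the multiples of $d$.

Finally, we find the order of the error in the bound $n^d/d$ when $d$ is a
prime power that does not divide $n$. It is $\Theta(n^{d-1})$ for odd $d$,
but only $\Theta(n^{d-2})$ for even $d$. The same holds for arbitrary codes
of covering radius one, which sharpens Rodemich's 1970 bound for coverings by
rook domains.
\end{abstract}

\section{Introduction}\label{s:intro}

Let $d\ge2$ and let $X=\{0,\dots,n-1\}^{d+1}$, with coordinates indexed by
$0,\dots,d$. The elements of $X$ are \emph{points}. An \emph{$i$-line} is a
set of $n$ points that agree outside coordinate $i$, and two points are
\emph{collinear} if some line contains both. A \emph{partial Latin hypercube}
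of dimension $d$ and order $n$ is a subset of $X$ with at most one point on
each line. Reading one coordinate as a symbol and the others as a cell
recovers the usual description as an array. The \emph{size} is the number of
points, and a \emph{Latin hypercube} is a partial one of size $n^d$.

Given $P\subseteq X$, a line is \emph{occupied} if it meets $P$ and
\emph{empty} otherwise. We call $P$ a \emph{cover} if every point of $X$ is
on an occupied line. Covers are also known as coverings by rook domains, or
as codes of covering radius at most one. A partial Latin hypercube is
\emph{maximal} under inclusion exactly when it is a cover.

Let $\Spec(d,n)$ be the set of sizes of maximal partial Latin hypercubes of
dimension $d$ and order $n$, and let $f(d,n)$ be its least element. Let
$\gamma(d,n)$ be the least size of a cover; in coding notation this is
$K_n(d+1,1)$. The following bound is due to Rodemich~\cite{Rod70}, and the
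case of equality comes from a construction of Blokhuis and Lam~\cite{BL84}.

\begin{thm}\label{t:rod}
We have $n^d/d\le\gamma(d,n)\le f(d,n)$, with equality throughout if $d$ is a
prime power that divides $n$.
\end{thm}

For squares, $\gamma(2,n)=f(2,n)=\lceil n^2/2\rceil$; see~\cite{HR93,KS69}.
Hor\'ak and Rosa~\cite{HR93} determined $\Spec(2,n)$ apart from $O(n)$
values, and found a parity restriction just above the minimum. Britz,
Cavenagh and S{\o}rensen~\cite{BCS15} took up the problem for cubes and
proved the following.

\begin{thm}\label{t:bcs}
Suppose that $n\ge10$ is even and $n^3/2\le k\le n^3$, or that $n\ge21$ is
odd and $(n^3+n)/2\le k\le n^3$. Then $k\in\Spec(3,n)$ if and only if
$k\notin\{n^3-2,n^3-1\}$.
\end{thm}

This leaves about $n^3/6$ values between the bounds in Theorems~\ref{t:rod}
and~\ref{t:bcs}. In general dimension, Donovan, Grannell and
Yaz{\i}c{\i}~\cite{DGY24} gave bounds and constructions for the minimum size.
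Our first result fills almost the whole range above the minimum, in every
dimension.

\begin{thm}\label{t:interval}
For each $d\ge2$ there is a constant $C$ such that, for all $n$, the set
$\Spec(d,n)$ contains every integer $k$ with
\[
f(d,n)+Cn\le k\le n^d-C.
\]
\end{thm}

Some sizes at the top must be excluded, since we will see that the second
largest size is $n^d-d$. The term $Cn$ also has the right order, because of a
congruence condition.

\begin{thm}\label{t:cong}
For each $d\ge3$ there is a constant $c>0$ with the following property.
Suppose that $d\mid n$ and that $k$ is an integer with
$n^d/d\le k\le n^d/d+cn$. If $k\in\Spec(d,n)$, then $d\mid k$. When $d$ is a
prime power, the converse also holds.
\end{thm}

Next we consider the minimum itself when $d\nmid n$. For cubes it is known
that $\gamma(3,4)=24$ and $f(3,4)=28$; see~\cite{OQW05}. Recent numerical
bounds for covering codes are in~\cite{Mar26}. We know of no earlier result
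giving the order of $\gamma(d,n)-n^d/d$ or $f(d,n)-n^d/d$ for any $d\ge3$
when $d\nmid n$. For prime powers, the answer depends on the parity of $d$.
Here and below, implied constants depend only on $d$.

\begin{thm}\label{t:min}
Let $d\ge3$ be a prime power, and let $n\to\infty$ with $d\nmid n$. Then
$\gamma(d,n)$ and $f(d,n)$ are both of the form
\[
\frac{n^d}{d}+
\begin{cases}
\Theta(n^{d-1})&\text{if $d$ is odd,}\\
\Theta(n^{d-2})&\text{if $d$ is even.}
\end{cases}
\]
The lower bounds hold for every $d\ge3$, whether or not it is a prime power.
\end{thm}

For cubes, these results combine with \tref{t:bcs} as follows.

\begin{cor}
There are constants $c,C>0$ such that the following hold for all large $n$.
\begin{itemize}
\item[(i)] If $3\mid n$, then the elements of $\Spec(3,n)$ up to $n^3/3+cn$
are exactly the multiples of $3$ from $n^3/3$ onwards, and every size from
$n^3/3+Cn$ to $n^3-3$ occurs.
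\item[(ii)] If $3\nmid n$, then no size below $n^3/3+cn^2$ occurs, and every
size from $n^3/3+Cn^2$ to $n^3-3$ occurs.
\end{itemize}
\end{cor}

Section~\ref{s:exist} contains the proof of \tref{t:interval}. In
Section~\ref{s:count} we extract structural information from Rodemich's
counting argument. We use it in Section~\ref{s:cong} to prove \tref{t:cong},
and again in Section~\ref{s:min} to prove \tref{t:min}.

\section{Existence of intermediate sizes}\label{s:exist}

The proof of \tref{t:interval} has two ingredients. An exchange argument gets
within $d-1$ of any target size. We then remove the remaining error inside a
small box that has been cut off from the rest of the hypercube.

For $Y\subseteq X$, we say that a partial Latin hypercube is \emph{maximal in
$Y$} if it is maximal among those contained in $Y$.

\begin{lem}\label{l:step}
Let $P$ and $Q$ be maximal in $Y$, and let $k$ be an integer with
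$|Q|\le k\le|P|$. Then some $R$ that is maximal in $Y$ satisfies
$k\le|R|\le k+d-1$.
\end{lem}

\begin{proof}
If $P\ne Q$, choose $x\in Q\setminus P$. At most $d+1$ points of $P$ are
collinear with $x$, and none of them is in $Q$. Delete them, insert $x$, and
extend the result until it is maximal in $Y$. This enlarges the intersection
with $Q$ and lowers the size by at most $d$. Repeating the operation gives a
sequence from $P$ to $Q$. Take $R$ to be its last member of size at least
$k$.
\end{proof}

Figure~\ref{f:four} shows two maximal partial Latin squares whose sizes
differ by one. They will supply the fine adjustment.

\begin{figure}[htb]
\[
\begin{array}{|cccc|}
\hline
\cdot&1&2&3\\
0&\cdot&3&2\\
2&3&0&1\\
3&2&1&0\\
\hline
\end{array}
\qquad\qquad
\begin{array}{|cccc|}
\hline
\cdot&3&2&1\\
0&\cdot&3&2\\
3&1&\cdot&0\\
2&0&1&3\\
\hline
\end{array}
\]
\caption{Maximal partial Latin squares of order $4$ and sizes $14$ and $13$.}
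\label{f:four}
\end{figure}

\begin{lem}\label{l:gadget}
If $z=4(d-1)$, then $\Spec(2,z)$ contains $d$ consecutive integers.
\end{lem}

\begin{proof}
The Cayley table of $\Z_{d-1}\times\Z_4$ is a $(d-1)\times(d-1)$ array of
subsquares of order $4$. Replace each diagonal block by either of the arrays
in Figure~\ref{f:four}, written in the symbols of that block. The row of an
empty cell contains every symbol that does not belong to its block, and the
four remaining symbols are excluded within the block. Hence the result is
maximal. Its number of empty cells can be any integer from $2(d-1)$ to
$3(d-1)$.
\end{proof}

\begin{lem}\label{l:isolate}
Let $n\ge2z$ and $B=\{0,\dots,z-1\}^3\times\{0\}^{d-2}$. There is a partial
Latin hypercube $F\subseteq X\setminus B$, of size at most
$\binom{d+1}{2}z^3n$, such that
\begin{itemize}
\item[(i)] no line meets both $F$ and $B$, and
\item[(ii)] every point outside $B$ that is collinear with a point of $B$ is
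collinear with a point of $F$.
\end{itemize}
\end{lem}

\begin{proof}
Call the coordinate $x_i$ \emph{large} if $i\le2$ and $x_i\ge z$, or if
$i\ge3$ and $x_i\ge1$. Thus $B$ consists of the points with no large
coordinate. Put $m=n-z\ge z$. For $i\ne j$ let $I_{ij}=\{z,\dots,n-1\}$,
except that $I_{i0}=\{1,\dots,m\}$ for $i\ge3$. Each $I_{ij}$ is an interval
of $m$ large values of coordinate $i$, and every such value belongs to
$I_{ij}$ for some $j$.

Let $F$ consist of all points $x$ with $\sum_lx_l\equiv0\pmod m$ that have
exactly two large coordinates $x_i$ and $x_j$, where $x_i\in I_{ij}$ and
$x_j\in I_{ji}$. The bound on $|F|$ and property (i) are immediate. Two
points of $F$ with different pairs $\{i,j\}$ differ in at least two
coordinates. If the pairs are equal, then in each coordinate the points
differ by less than $m$, so the congruence prevents them from differing in
exactly one coordinate. Thus $F$ is a partial Latin hypercube.

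A point $y$ as in (ii) has exactly one large coordinate $y_i$. Choose $j$
with $y_i\in I_{ij}$. Replacing $y_j$ by the appropriate element of $I_{ji}$
gives a point of $F$.
\end{proof}

\begin{lem}\label{l:middle}
There is a constant $C_1=C_1(d)>0$ such that $\Spec(d,n)$ contains every
integer $k$ with $f(d,n)+C_1n\le k\le n^d-C_1n$.
\end{lem}

\begin{proof}
Let $z=4(d-1)$. By enlarging $C_1$ we may assume that $n\ge2z$. Take $B$ and
$F$ from \lref{l:isolate}. Let $Y$ be the set of points outside $B$ that are
on no line meeting $F$. No line meets two of the sets $F$, $Y$ and $B$.
Consequently, if $R$ is maximal in $Y$ and $S$ is maximal in $B$, then
$F\cup R\cup S$ is maximal in $X$. By \lref{l:gadget}, there is $s\le z^2$
such that $|S|$ can be any of $s-d+1,\dots,s$.

Any partial Latin hypercube has at most $E=(d+1)|F|+|B|=O(n)$ points outside
$Y$. Intersecting a Latin hypercube with $Y$ and extending, we obtain $P$
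that is maximal in $Y$ with $|P|\ge n^d-E$. Now let $Q_0$ be maximal in $X$
and of size $f(d,n)$, and extend $Q_0\cap Y$ to $Q$, maximal in $Y$. Each
added point is collinear with a point of $Q_0\setminus Y$, and each line
receives at most one added point. Therefore $|Q|\le f(d,n)+dE$.

Put $k'=k-|F|-s$. If $C_1$ is large enough, then $|Q|\le k'\le|P|$. By
\lref{l:step} we can choose $R$ with $|R|=k'+j$ for some $0\le j\le d-1$.
Choosing $|S|=s-j$ gives $|F\cup R\cup S|=k$.
\end{proof}

To reach the sizes close to $n^d$, we apply \lref{l:middle} inside a
subhypercube.

\begin{proof}[Proof of \tref{t:interval}]
First we note that $f(d,m)\le\frac23m^d$ for $m\ge2$. Place Latin squares of
orders $\lfloor m/2\rfloor$ and $\lceil m/2\rceil$, on disjoint sets of
symbols, along the diagonal of an $m\times m$ array. This gives a maximal
partial Latin square $P$ of size $\lceil m^2/2\rceil$. The set
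\[
\{x\in\Z_m^{d+1}:(x_0,x_1,x_2+\dots+x_d)\in P\}
\]
is then a maximal partial Latin hypercube of size
$m^{d-2}|P|\le\frac23m^d$.

For $m\le n/2$ there is a quasigroup of order $n$ with a subquasigroup $A$ of
order $m$; see~\cite{Eva60}. The equation
$x_0=(\cdots(x_1*x_2)*\cdots)*x_d$ defines a Latin hypercube whose
intersection with $A^{d+1}$ is a Latin hypercube of order $m$. Replace this
intersection by any maximal partial Latin hypercube of order $m$. The result
is maximal, because every point outside $A^{d+1}$ is on a line that misses
$A^{d+1}$, and such lines remain occupied. Hence
\begin{equation}\label{e:sub}
m^d-r\in\Spec(d,m)\quad\Longrightarrow\quad n^d-r\in\Spec(d,n).
\end{equation}

Choose $m_0\ge2$ such that $m^d/3\ge C_1(3m+1)$ for all $m\ge m_0$. By
enlarging $C$ we may assume that $n\ge2m_0$. For $m_0\le m\le n/2$,
\lref{l:middle} and \eqref{e:sub} show that $n^d-r\in\Spec(d,n)$ for every
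integer $r$ with $C_1m\le r\le C_1(2m+1)$. These intervals cover
$[C_1m_0,C_1n]$. One more application of \lref{l:middle}, with order $n$,
supplies the remaining sizes.
\end{proof}

The two exceptions in \tref{t:bcs} also have an analogue in each dimension.

\begin{thm}\label{t:top}
For $n\ge2$, the second largest element of $\Spec(d,n)$ is $n^d-d$.
\end{thm}

\begin{proof}
Consider a maximal partial Latin hypercube of size $n^d-r$, where $r\ge1$. It
has $r$ empty $0$-lines; let $\ell$ be one of them. By an \emph{$ij$-plane}
we mean a set of $n^2$ points that agree outside coordinates $i$ and $j$.
Each such plane contains equally many empty $i$-lines and empty $j$-lines.

Let $J$ be the set of $j\in\{1,\dots,d\}$ for which $\ell$ is the only empty
$0$-line in its $0j$-plane. For $j\in J$, exactly one point $p_j\in\ell$ is
on an empty $j$-line. Form a graph on $\{1,\dots,d\}$ by joining $j\in J$ to
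$l$ whenever the $l$-line through $p_j$ is occupied. For such an edge, the
$jl$-plane through $p_j$ contains an empty $l$-line, which misses $p_j$. The
$0l$-plane through that line contains an empty $0$-line. It agrees with
$\ell$ in all fixed coordinates other than $j$ and $l$, and it differs from
$\ell$ in coordinate $j$. Since $j\in J$, it also differs in coordinate $l$.
Hence $r\ge1+(d-|J|)+e$, where $e$ is the number of edges.

If the points $p_j$ are not all equal, then the graph is connected on $J$,
since $j,l\in J$ are adjacent whenever $p_j\ne p_l$. If $J$ is non-empty and
they are all equal, then by maximality some $l\notin J$ is adjacent to all of
$J$. In every case $e\ge|J|-1$, so $r\ge d$. As $f(d,n)<n^d$, it follows that
$f(d,n)\le n^d-d$. Now \lref{l:step}, with $Y=X$, shows that the size $n^d-d$
occurs.
\end{proof}

\section{Covers that are close to the lower bound}\label{s:count}

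From now on $d\ge3$. Given a cover $P$, the \emph{degree} $\deg(x)$ of a
point $x$ is the number of occupied lines through it. We call $x$ \emph{full}
if $\deg(x)=d+1$, and \emph{bad} if $2\le\deg(x)\le d$. For a plane $\pi$,
let $h(\pi)=|P\cap\pi|$. We call $\pi$ \emph{balanced} if it contains exactly
$h(\pi)$ occupied lines in each of its two directions. If $P$ is a partial
Latin hypercube, then every plane is balanced.

The next lemma uses the count behind Rodemich's bound~\cite{Rod70}, which is
reproduced in~\cite{SS20}. Here we need to retain all of the error terms.

\begin{lem}\label{l:count}
Let $P$ be a cover of size $n^d/d+r$, with $N_1$ bad points and $N_2$
unbalanced planes. Then
\[
N_1+\frac{2n}{9}N_2+2\sum_{\pi\text{ balanced}}\Big(h(\pi)-\frac nd\Big)^2
\le(d^2-1)nr.
\]
\end{lem}

\begin{proof}
Put $t=n/d$. For a plane $\pi$, let $a=t+\alpha$ and $b=t+\beta$ be its
numbers of occupied lines in the two directions, and let $w=2h(\pi)-a-b$.
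Then $w\ge|a-b|$, and $w=0$ exactly when $\pi$ is balanced.

There are $\binom{d+1}2n^{d-1}$ planes, and each line is in $d$ of them. Thus
\[
\sum_x\binom{\deg(x)}2=\sum_\pi ab,\qquad
\sum_x\deg(x)=\sum_\pi t(a+b),\qquad
\sum_x(d+1)=\sum_\pi2dt^2.
\]
It follows that
\begin{align*}
N_1\le\sum_x(\deg(x)-1)(d+1-\deg(x))
&=\sum_\pi\big((d+1)t(a+b)-2ab-2dt^2\big)\\
&=\sum_\pi\big((d-1)t(\alpha+\beta)-2\alpha\beta\big).
\end{align*}
Also $\sum_\pi(\alpha+\beta+w)=2\sum_\pi(h(\pi)-t)=d(d+1)r$. Hence
\begin{equation}\label{e:count}
N_1+\sum_\pi\big((d-1)tw+2\alpha\beta\big)\le(d^2-1)nr.
\end{equation}
A balanced plane contributes $2(h(\pi)-t)^2$ to this sum. If
$\alpha\beta<0$, say $\beta<0<\alpha$, then $\alpha\le(d-1)t$,
$|\beta|\le t$ and $\alpha+|\beta|\le w$. Therefore
\[
|\alpha\beta|\le\frac{w}{1/\alpha+1/|\beta|}\le\frac{d-1}{d}\,tw.
\]
Whatever the sign of $\alpha\beta$, an unbalanced plane thus contributes at
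least $(d-1)(1-2/d)tw\ge2n/9$ to \eqref{e:count}.
\end{proof}

\begin{cor}\label{cy:easy}
If $d\nmid n$, then $\gamma(d,n)\ge n^d/d+n^{d-2}/(d^2-d)$.
\end{cor}

\begin{proof}
We have $|h(\pi)-n/d|\ge1/d$ for all $\pi$, and $2n/9\ge2/d^2$. So each of
the $\binom{d+1}2n^{d-1}$ planes contributes at least $2/d^2$ in
\lref{l:count}.
\end{proof}

\section{A congruence for small sizes}\label{s:cong}

Our aim here is \tref{t:cong}. We show that a few occupied lines can be
discarded so that every point is on $1$ or $d+1$ of the remaining ones. The
lines to discard are found by a majority vote, a device familiar from
self-correction~\cite{BLR93}.

\begin{thm}\label{t:div}
There is $\varepsilon=\varepsilon(d)>0$ such that if $d\mid n$ and $P$ is a
maximal partial Latin hypercube with $|P|\le n^d/d+\varepsilon n$, then $d$
divides $|P|$.
\end{thm}

\begin{proof}
We take $\varepsilon$ sufficiently small in terms of $d$, and put $t=n/d$.
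Since $d$ divides $n^d/d$, we may assume that $\varepsilon n\ge1$. By
\lref{l:count} there are at most $d^2\varepsilon n^2$ bad points, and
\begin{equation}\label{e:var}
\sum_\pi(h(\pi)-t)^2\le d^2\varepsilon n^2.
\end{equation}
In particular, $|h(\pi)-t|\le d\sqrt\varepsilon\,n$ for every plane $\pi$.

First we identify the exceptional lines. Let $\delta(x)\in\Z_d$ be the
residue of $\deg(x)-1$. It is non-zero exactly when $x$ is bad. For points
$x,y$ and $S\subseteq\{0,\dots,d\}$, let $x^S$ agree with $y$ on $S$ and with
$x$ elsewhere. Since $\delta$ is a sum of functions, each of which is
independent of some coordinate,
\[
\sum_S(-1)^{|S|}\delta(x^S)=0.
\]
Fix $x$ and choose $y$ uniformly at random. If $|S|\ge2$, then $x^S$ is bad
with probability at most $d^2\varepsilon$. So, with
$\eta=2^{d+1}d^2\varepsilon$, the equation
\begin{equation}\label{e:vote}
\delta(x)=\sum_{i=0}^d\delta(x^{\{i\}})
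\end{equation}
holds with probability at least $1-\eta$. The terms on the right are
independent. Fixing all but one of them suitably, we see that on each line
$\ell$ the function $\delta$ takes some value $\rho(\ell)$ at no fewer than
$(1-\eta)n$ points. We may assume that $(d+2)\eta<1$. Then $\rho(\ell)$ is
unique, and some $y$ satisfies \eqref{e:vote} with every term equal to its
majority value. Hence $\delta(x)=\sum_{\ell\ni x}\rho(\ell)$ for every $x$.

Call $\ell$ \emph{exceptional} if $\rho(\ell)\ne0$. Such a line has at least
$n/2$ bad points, so there are at most $\theta n$ exceptional lines, where
$\theta=2(d+1)d^2\varepsilon$. Define $\psi(\ell)=1-\rho(\ell)$ if $\ell$ is
occupied, and $\psi(\ell)=-\rho(\ell)$ if it is empty. Then, in $\Z_d$,
\begin{equation}\label{e:psi}
\sum_{\ell\ni x}\psi(\ell)=1\quad\text{for every }x\in X.
\end{equation}

Call $\ell$ \emph{marked} if $\psi(\ell)\ne0$. We claim that a marked line
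$\ell$ is occupied and has $\psi(\ell)=1$. For $x\in\ell$, let $g(x)$ count
the occupied lines through $x$ other than $\ell$. Then
\[
\sum_{x\in\ell}g(x)=\sum_{\pi\supset\ell}h(\pi)
\le(1+d^2\sqrt\varepsilon)n<2(1-\theta)n.
\]
At least $(1-\theta)n$ points of $\ell$ are on no exceptional line other than
$\ell$, so one of these points has $g(x)\le1$. By \eqref{e:psi} it satisfies
$g(x)\equiv1-\psi(\ell)\pmod d$. As $\psi(\ell)\ne0$, we must have $g(x)=0$
and $\psi(\ell)=1$. Since $P$ is a cover, $\ell$ is occupied. This proves the
claim.

By \eqref{e:psi}, every point is now on $1$ or $d+1$ marked lines. Each
marked line contains exactly one point of $P$, so the number of marked lines
is congruent to $|P|$ modulo $d$. It suffices to show that every plane has
exactly $t$ marked lines in each direction, for then their total number is
$(d+1)tn^{d-1}$, a multiple of $d$.

Let $Z$ be the set of points on $d+1$ marked lines. Within a plane, $Z$
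consists of the crossings of the marked lines of that plane, so it is a
Cartesian product. Every plane has at least
$t-d\sqrt\varepsilon\,n-\theta n\ge t/2$ marked lines in each direction. Fix
an $ij$-plane $\pi$ and a point $x\in Z\cap\pi$. For each $l$, let $A_l(x)$
be the set of values of coordinate $l$ at the points of $Z$ on the $l$-line
through $x$. Then $|A_l(x)|\ge t/2$, and $\pi$ has $|A_i(x)|$ marked
$j$-lines.

By the product structure in planes, collinear points of $Z$ have the same
sets $A_0,\dots,A_d$. Changing one coordinate at a time, we find that every
point of $\prod_lA_l(x)$ is in $Z$ and has the same sets as $x$. Therefore at
least $(t/2)^{d-1}\ge n^2/(4d^2)$ of the $ij$-planes have exactly $|A_i(x)|$
marked $j$-lines. At most $\theta n$ of them contain an exceptional line, and
by \eqref{e:var} at most $d^2\varepsilon n^2$ have $h\ne t$. For small
$\varepsilon$ one of them has neither property, and so $|A_i(x)|=t$.
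\end{proof}

\begin{proof}[Proof of \tref{t:cong}]
Take $c=\varepsilon/2$, where $\varepsilon<1$ is given by \tref{t:div}. Only
the converse remains. Let $d$ be a prime power and let $k$ be a multiple of
$d$ in the stated range. By \tref{t:rod}, $f(d,n)=n^d/d$, so we may assume
that $k>n^d/d$. Then $d\le cn$. By \lref{l:step}, some element of
$\Spec(d,n)$ lies between $k$ and $k+d-1\le n^d/d+\varepsilon n$. It is a
multiple of $d$ by \tref{t:div}, and hence equals $k$.
\end{proof}

\section{Orders not divisible by the dimension}\label{s:min}

We turn to \tref{t:min}, beginning with the lower bound for odd $d$. The
parity argument is related to Bose's proof~\cite{Bos47} that a projective
plane of odd order has no hyperoval.

\begin{thm}\label{t:odd}
For each odd $d\ge3$ there is $\varepsilon>0$ such that
$\gamma(d,n)>n^d/d+\varepsilon n^{d-1}$ whenever $d\nmid n$.
\end{thm}

\begin{proof}
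Suppose that $d\nmid n$ and that $P$ is a cover of size at most
$n^d/d+\varepsilon n^{d-1}$. Call a line \emph{good} if it has no bad point.
Call a plane $\pi$ \emph{good} if it is balanced and
$|h(\pi)-n/d|\le n/(2d)$. By \lref{l:count}, at most $d^2\varepsilon n^d$ of
the $n^d$ lines in a given direction are not good. The number of planes that
are not good is at most
\[
\tfrac92d^2\varepsilon n^{d-1}+2d^4\varepsilon n^{d-2}
\le3d^4\varepsilon n^{d-1}.
\]

We first find a non-empty set $W=W_0\times\dots\times W_d\subseteq X$ such
that
\begin{itemize}
\item[(i)] every line and every plane that meets $W$ is good, and
\item[(ii)] for $i<j$, every $ij$-plane that meets $W$ contains a point of
$W$ whose $i$-line is occupied and whose $j$-line is empty.
\end{itemize}
Form each $W_i$ by sampling $s$ symbols uniformly, with all samples
independent. The probability that (i) fails is at most
\[
(d+1)s^d\cdot d^2\varepsilon+\binom{d+1}2s^{d-1}\cdot3d^4\varepsilon.
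\]
In a good $ij$-plane, the proportion of $i$-lines that are occupied and the
proportion of $j$-lines that are empty are both at least $1/(2d)$. The
$ij$-planes that meet $W$ are determined independently of $W_i$ and $W_j$.
So the probability that (ii) fails for some good plane is at most
$d(d+1)s^{d-1}(1-1/(2d))^s$. Choose $s=s(d)$ to make this less than $1/2$,
and then choose $\varepsilon$ to make the previous probability less than
$1/2$. The required set $W$ then exists.

For each plane $\pi$ put $u(\pi)=d\,h(\pi)-n$. This is a non-zero integer,
since $d\nmid n$. Among the planes that meet $W$, choose $\pi$ so that the
power of $2$ dividing $u(\pi)$ is as small as possible. Say that $\pi$ is an
$ij$-plane, and let $y$ be the point supplied by (ii). Write $\pi_{lm}$ for
the $lm$-plane through $y$. All lines and planes through $y$ are good. As $y$
is neither full nor bad, its only occupied line is its $i$-line $\ell$.

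Let $l\ne i$. A point of $\ell$ is on an occupied $l$-line if and only if it
is full. Since $\pi_{il}$ is balanced, $h(\pi_{il})$ is therefore the number
of full points on $\ell$. This does not depend on $l$, so
$u(\pi_{il})=u(\pi)$.

The $l$-line through $y$ is empty and good, so each of its $n$ points is on
exactly one occupied line. Counting those lines by direction gives
$\sum_{m\ne l}h(\pi_{lm})=n$. Equivalently,
\[
\sum_{m\ne l}u(\pi_{lm})=0.
\]
Adding these equations for the $d$ values of $l\ne i$, we obtain
\[
d\,u(\pi)=-2\sum_{\substack{l<m\\ l,m\ne i}}u(\pi_{lm}).
\]
Every plane on the right meets $W$. Since $d$ is odd, this contradicts the
choice of $\pi$.
\end{proof}

For the upper bounds, recall the construction of Blokhuis and
Lam~\cite{BL84}. Let $d$ be a prime power and let $H\subset\F_d^{d+1}$ be a
Hamming code. Thus $|H|=d^{d-1}$, distinct words of $H$ differ in at least
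three places, and every word is within distance one of $H$. Divide $dt$
symbols into classes $A_a$ of size $t$, for $a\in\F_d$. For each $c\in H$,
put a Latin hypercube in the box $\prod_iA_{c_i}$. No line meets two boxes,
and every point is on a line that meets a box. The union is therefore a
maximal partial Latin hypercube of order $dt$ and size $(dt)^d/d$.

If $n=dt+e$ with $0\le e<d$, we can extend this example to a maximal one of
order $n$. Each added point uses a new symbol, and at most $n^{d-1}$ points
have a given symbol in a given coordinate. Hence
\begin{equation}\label{e:upper}
f(d,n)\le\frac{n^d}{d}+(d+1)e\,n^{d-1}.
\end{equation}
When $d$ is even, a hyperoval lets us use the new symbols more efficiently.

\begin{thm}\label{t:even}
If $d\ge4$ is a power of $2$, then $f(d,n)\le n^d/d+O(n^{d-2})$.
\end{thm}

\begin{proof}
Write $n=dt+e$ with $0\le e<d$; we may assume that $t\ge1$. Let $M$ be the
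$3\times(d+1)$ matrix over $\F_d$ whose columns $m_0,\dots,m_d$ are $(0,0,1)$
and the vectors $(1,a,a^2)$ for $a\in\F_d$. Any three columns are linearly
independent. Put $\nu=(0,1,0)$. Since squaring is a bijection on $\F_d$, any
two columns are independent modulo $\nu$. Thus any three of
$m_0,\dots,m_d,\nu$ are independent; these vectors form the classical
hyperoval. The code
\[
H=\{c\in\F_d^{d+1}:Mc\in\F_d\nu\}
\]
is a Hamming code. Define $\lambda:H\to\F_d$ by $Mc=\lambda(c)\nu$. As $M$
has rank $3$, the map $\lambda$ takes each value $d^{d-2}$ times. Distinct
words with the same value of $\lambda$ differ in at least four places.

Take as symbols the elements of the classes $A_a$ above, together with
\emph{special} symbols $\infty_v$ for $v$ in a fixed $e$-subset $V$ of
$\F_d$. For $c\in H$ let
\[
B_c=
\begin{cases}
\prod_i\big(A_{c_i}\cup\{\infty_{\lambda(c)}\}\big)&\text{if }\lambda(c)\in V,\\
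\prod_iA_{c_i}&\text{otherwise.}
\end{cases}
\]
All sides of $B_c$ have the same size, so we may choose a Latin hypercube
$L_c$ in $B_c$. Let $P$ consist of the points of $\bigcup_cL_c$ that have at
most two special coordinates. Then
\[
|P|\le d^{d-2}\big(e(t+1)^d+(d-e)t^d\big)
=d^{d-1}(t^d+et^{d-1})+O(t^{d-2})=\frac{n^d}d+O(n^{d-2}).
\]

First we check that $P$ is a partial Latin hypercube. Suppose that distinct
points $x\in P\cap L_c$ and $y\in P\cap L_{c'}$ are collinear, so that
$c\ne c'$. They agree in $d$ coordinates. If none of these is special, then
$c$ and $c'$ differ in at most one place. If one or two are special, then
$\lambda(c)=\lambda(c')$, and $c$ and $c'$ differ in at most three places.
Both cases are impossible.

Next we show that every point $x$ with at most one special coordinate is on
an occupied line. It is enough to find a line through $x$ that meets some
$B_c$. Such a line contains a point of $L_c$, which has at most two special
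coordinates and so belongs to $P$. If $x$ has no special coordinate, then the
covering property of $H$ provides the line.

Suppose instead that $x_i=\infty_v$. Define $b\in\F_d^{d+1}$ by $b_i=0$ and
$x_j\in A_{b_j}$ for $j\ne i$. The subspaces $\langle m_i,\nu\rangle$ and
$\langle m_i,m_j\rangle$, for $j\ne i$, are distinct. There are $d+1$ of
them, so they are all the two-dimensional subspaces that contain $m_i$. Hence
one of them contains $Mb-v\nu$. If it is $\langle m_i,\nu\rangle$, then
changing coordinate $i$ of $b$ gives a word $c\in H$, and the $i$-line
through $x$ meets $B_c$. If it is $\langle m_i,m_j\rangle$, then changing
coordinates $i$ and $j$ gives $c\in H$ with $\lambda(c)=v$, and the $j$-line
through $x$ meets $B_c$.

Finally, extend $P$ to a maximal partial Latin hypercube. Each added point
has at least two special coordinates, so at most $\binom{d+1}2e^2n^{d-2}$
points are added.
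\end{proof}

\begin{proof}[Proof of \tref{t:min}]
Recall that $\gamma(d,n)\le f(d,n)$. For odd $d$, combine \tref{t:odd} with
\eqref{e:upper}. For even $d$, combine Corollary~\ref{cy:easy} with
\tref{t:even}.
\end{proof}

\section{Concluding remarks}

When $d\ge3$ is a prime power dividing $n$, Theorems~\ref{t:interval}
and~\ref{t:cong} show that $\Theta(n)$ of the integers between $n^d/d$ and
$n^d$ are missing from $\Spec(d,n)$. We have not determined the missing set
exactly. A natural first step would be to find the smallest size that is not
divisible by $d$.

\tref{t:min} gives orders of magnitude, but not leading coefficients. In view
of the inequality $\gamma(3,4)<f(3,4)$, it would be interesting to know
whether $f(3,n)-\gamma(3,n)$ is of order $n^2$ when $3\nmid n$.

Lastly, \tref{t:interval} applies in every dimension, but our upper bounds
near $n^d/d$ rely on Hamming codes. When $d$ is not a prime power, we do not
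know the asymptotic value of $f(d,n)/n^d$. The first such case is $d=6$.

\end{document}
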